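# Normal zeta functions of all class-two nilpotent groups with derived subgroup of rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voll computed the local normal zeta functions of class-two nilpotent groups whose Pfaffian is a reduced plane curve without lines, with only split rational nodes as singularities. We remove every hypothesis on the Pfaffian and give a closed formula for all class-two groups with derived subgroup of rank three. Only curves and finite sets contribute point counts to it. If the Pfaffian has no repeated linear factor, we give a second formula that needs only blow-ups of points in the plane. In that case the zeta function is finitely uniform if and only if every component of the Pfaffian curve is rational. The restriction is needed: there are groups whose Pfaffian is a power of one linear form and whose zeta functions involve curves of arbitrarily large genus.

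## 1. Introduction

Let $G$ be a finitely generated torsion-free nilpotent group of class two. Let $\zeta^\lhd_{G,p}(s)$ be the Dirichlet series counting its normal subgroups of $p$-power index. The normal zeta function is *finitely uniform* if finitely many rational functions in $p$ and $p^{-s}$ give all these factors.

Throughout, $Z=G'$ has rank three. Let $h$ be the rank of $G/G'$ and $d$ the rank of $V=G/Z(G)$. We keep the letters $V,Z$ after extending scalars. The commutator map $V\times V\to Z$ is given by an alternating $d\times d$ matrix $M$ of linear forms on the plane $\mathbb P^2$ of functionals on $Z$. We put $\operatorname{Pf}M=0$ if $d$ is odd.

### 1.1. Previous results

Du Sautoy [dS] found the first normal zeta function that is not finitely uniform. Its Pfaffian is an elliptic curve. Closed formulae are known in the following cases.

- Voll treated derived subgroups of rank two and smooth plane Pfaffians [V1], and smooth Pfaffian hypersurfaces without lines [V2]. Paajanen [P] allowed linear subspaces on smooth Pfaffians.
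- The main theorem of [V3] treats non-zero square-free plane Pfaffians without lines whose singularities are rational nodes with rational tangents. That paper describes general singularities as out of reach, and postpones lines.
- Many individual groups and combinatorially defined families have been computed; see [dSW], [CSV] and [L].

For arbitrary groups, du Sautoy–Grunewald [dSG] and Voll [V4] proved that the local factors are combinations of point counts of varieties, and [V4] proves the functional equation in class two. In these general formulae the coefficients are unevaluated sums over polyhedral cones that depend on a resolution. The varieties are not identified.

To my knowledge, no closed formula was known for general singular Pfaffians, and no criterion for finite uniformity was known for them. Theorems A–D below are the new results. Like Denef's formula for Igusa's zeta function, our formulae take the numerical data of a resolution as input and exclude finitely many primes. They contain no infinite sums and require no polyhedral decomposition.

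### 1.2. Notation

Write $a^+=\max(a,0)$ and
$$t=p^{-s},\quad u=p^ht,\quad x=p^2u,\quad y=p^2u^2,$$
$$c=1+p^{-1}+p^{-2},\qquad \gamma=\frac p{p+1},\qquad g(\theta)=\frac\theta{1-\theta}.$$
Define $A_p$ by
$$\zeta^\lhd_{G,p}(s)=\frac{A_p}{(1-u^3t^d)\prod_{i=0}^{h-1}(1-p^it)}.$$

Let $\mathcal X$ be either $\mathbb P^2$ or the threefold $\mathrm{Fl}$ of flags (point, line) in $\mathbb P^2$. Consider a finite Galois-stable family of non-zero ideal sheaves on $\mathcal X_{\overline{\mathbb Q}}$. Choose a log resolution $\mathcal Y\to\mathcal X$ of their product, by blow-ups in smooth centres over $\mathbb Q$. Let $E_j$, $j\in\mathcal T$, be the geometric components of the total transform. We arrange that distinct conjugate components are disjoint. Let $\nu_j-1$ be the order of the Jacobian along $E_j$. Put $E_I=\bigcap_{j\in I}E_j$, with $E_\emptyset=\mathcal Y$. Reductions modulo $p$ refer to a fixed embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$.

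A *monomial* $\Omega$ is a product of powers of $p$ and $t$ whose exponents are integer linear forms in the orders of the ideals. It can be evaluated at a $\mathbb Z_p$-point, using valuations. It can also be evaluated along $E_j$, using orders of vanishing; call this value $\Omega_j$. Define the finite sum
$$D[\Omega]=p^{-\dim\mathcal X}\sum_{I\subseteq\mathcal T}|E_I(\mathbb F_p)|\prod_{j\in I}\frac{p\,\Omega_j-p^{\nu_j}}{p^{\nu_j}-\Omega_j}.$$

### 1.3. The general formula

Represent a flag by a point $\alpha$ and a line $\langle\alpha,\beta\rangle$. Let $r_1$ and $r_2$ be the generic ranks of $M(\alpha)$ and of the $d\times2d$ matrix $(M(\alpha)\mid M(\beta))$.

For $0\le i\le r_1$ and $0\le k\le r_2$, consider the minors of the latter matrix that have size at least $k$ and use at least $i$ columns of $M(\alpha)$. The empty minor is $1$. By multilinearity these minors generate a well-defined non-zero ideal sheaf $J_{i,k}$ on $\mathrm{Fl}$. Let $H(i,k)$ denote its order, with an argument $-1$ read as $0$. Put
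$$(a',b')=\bigl(H(i,k)-H(i-1,k),\ H(i-1,k)-H(i-1,k-1)\bigr),$$
$$(a'',b'')=\bigl(H(i,k-1)-H(i-1,k-1),\ H(i,k)-H(i,k-1)\bigr),$$
and define the monomials
$$F'_{ik}=x^{a'}y^{b'}t^{ia'+kb'-H(i,k)},\qquad F''_{ik}=x^{a''}y^{b''}t^{ia''+kb''-H(i,k)}.$$
Finally, set $X_{-1}=Y_{-1}=0$ and, for $i,k\ge0$ and $j\in\mathbb Z$,
$$X_i=\gamma+g(xt^i),\qquad Y_k=\gamma+g(yt^k),\qquad U_j=\gamma+g(t^j/u).$$

**Theorem A.** *For every $G$ with $G'$ of rank three, and almost all $p$,*
$$A_p=-\frac1{p(p+1)}+\sum_{i=0}^{r_1}\sum_{k=0}^{r_2}(Y_k-Y_{k-1})\Bigl((U_{i-k}-X_{i-1})D[F'_{ik}]+(X_i-U_{i-k})D[F''_{ik}]\Bigr).$$
*Moreover, there are finitely many $\mathbb Q$-varieties $C_j$ of dimension at most one, and rational functions $W_j$, such that $\zeta^\lhd_{G,p}(s)=\sum_j|C_j(\mathbb F_p)|\,W_j(p,t)$ for almost all $p$.*

### 1.4. The formula in the plane

For a line $\ell=\{z=0\}$ over $\overline{\mathbb Q}$, put
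$$K_\ell=\{v\in V:[v,V]\subseteq\langle z\rangle\},\qquad \kappa_\ell=\dim K_\ell.$$
Call $\ell$ *special* if $K_\ell\ne0$. In that case $z\mid\operatorname{Pf}M$. Consider the condition

> **(S)** No special line $z=0$ satisfies $z^2\mid\operatorname{Pf}M$.

This holds whenever $\operatorname{Pf}M$ is non-zero and has no repeated linear factor over $\overline{\mathbb Q}$. It allows arbitrary singularities, lines, and multiple components of higher degree. It also allows $\operatorname{Pf}M=0$ if there are no special lines.

Assume (S), so that there are finitely many special lines. For each, choose $0\ne v_1\in K_\ell$. Let $M_\ell$ be the matrix of the bracket induced on $\{v:[v_1,v]=0\}/\langle v_1\rangle$. Up to a change of basis it is independent of $v_1$ (§4.1).

Write $r_1=2r$. Let $e_1+\dots+e_k$ be the order of the ideal of principal $2k\times2k$ Pfaffians of $M$, for $k\le r$. Let $\varepsilon_1+\dots+\varepsilon_k$ be the order of the ideal of principal $(2k-2)\times(2k-2)$ Pfaffians of $M_\ell$. We shall prove that
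$$0=\varepsilon_1\le e_1\le\varepsilon_2\le\dots\le\varepsilon_r\le e_r.\tag{1}$$
Put $x_k=xt^{2k}$, $\Theta=yt^d$, $w_\ell=\Theta/(pt^{\kappa_\ell})$, and
$$\Omega(a)=x^at^{2\sum_k(a-e_k)^+},\qquad \eta_\ell(a)=\sum_k\bigl((e_k-a)^+-(\varepsilon_k-a)^+\bigr),\qquad \Omega_\ell(a)=\Omega(a)w_\ell^{\eta_\ell(a)}.$$
By (1), $\Omega(a)$ and $\Omega_\ell(a)$ are monomials when $a$ is $e_k$ or $\varepsilon_k$. Using a log resolution of these Pfaffian ideals on $\mathbb P^2$, define
$$\Phi=c\,g(x_0)+\sum_{k=1}^r\bigl(g(x_k)-g(x_{k-1})\bigr)D[\Omega(e_k)],$$
$$\begin{aligned}\Phi_\ell=g(x_0)D[\Omega_\ell(0)]+\sum_{k=1}^r\Bigl(&\bigl(g(x_{k-1}/w_\ell)-g(x_{k-1})\bigr)D[\Omega_\ell(\varepsilon_k)]\\&+\bigl(g(x_k)-g(x_{k-1}/w_\ell)\bigr)D[\Omega_\ell(e_k)]\Bigr).\end{aligned}$$

**Theorem B.** *Assume (S). For almost all $p$,*
$$A_p=1+c\,g(\Theta)+\frac{1+\Theta/p}{1-\Theta}\,\Phi+\sum_\ell\frac{(1-t^{\kappa_\ell})\,g(w_\ell)}{1-\Theta}\left(\frac{1-w_\ell}{p-w_\ell}+\Phi-\Phi_\ell\right),$$
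*where $\ell$ runs over the special lines defined over $\mathbb Q_p$.*

The theorem of [V3] is a special case; see §7.

**Theorem C.** *Assume (S). The normal zeta function of $G$ is finitely uniform if and only if every one-dimensional geometric component of $\{\operatorname{rk}M<2r\}$ is a rational curve.*

If $\operatorname{Pf}M\neq0$, this locus is the Pfaffian curve. Condition (S) cannot be dropped.

**Theorem D.** *For every $m\ge2$ there is a group $G$ of Hirsch length $6m+5$, with $G'$ of rank three, such that:*

1. *$\operatorname{Pf}M$ is a non-zero multiple of $z_0^{3m+1}$, and $M$ has constant rank on the line $z_0=0$.*
2. *For almost all $p$, the coefficient of $t^{14m+7}$ in $A_p$ is $p^{5d+1}(p-1)\,|(\Delta\cup C)(\mathbb F_p)|$. Here $\Delta\subset\mathbb P^1\times\mathbb P^1$ is the diagonal and $C\subset\mathbb P^1\times\mathbb P^1$ is a smooth curve of genus $(m-1)^2$.*

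*The normal zeta function of $G$ is not finitely uniform.*

The main idea is that the orders $H(i,k)$ satisfy the rhombus inequalities of a hive, in the sense of Knutson and Tao [KT]. This fixes the order of all break points in the relevant geometric series, whatever the singularities are. The link between hives and valuations of determinants is due to Speyer [Sp] and Kamnitzer [K]; see also [AW]. We prove the version we need by the exchange argument for valuated matroids [DW].

## 2. Standard tools

From now on $p$ is a sufficiently large prime and $s$ a large real number. We give $\mathcal X(\mathbb Z_p)$ the measure in which a residue class modulo $p^j$ has mass $p^{-j\dim\mathcal X}$. We ignore the null sets on which one of our non-zero ideals vanishes.

### 2.1. Reduction to flags

This reduction follows [V1]. For a lattice $\Lambda\le Z=\mathbb Z_p^3$, put $X(\Lambda)=\{v\in V:[v,V]\subseteq\Lambda\}$. By [GSS, Lemma 6.1],
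$$\zeta^\lhd_{G,p}(s)=\prod_{i=0}^{h-1}(1-p^it)^{-1}\sum_\Lambda|Z:\Lambda|^{h-s}\,|V:X(\Lambda)|^{-s}.$$
The bracket has no radical modulo $p$, so $X(p\Lambda)=pX(\Lambda)$. Hence $A_p$ is the part of the last sum with $\Lambda\not\subseteq pZ$.

Each such lattice has the form
$$\Lambda=\{z:\alpha(z)\equiv0\bmod p^{a+b},\ \ \beta(z)\equiv0\bmod p^b\}$$
for some flag and a unique *type* $(a,b)$, with $a,b\ge0$. Its index is $p^{a+2b}$. Write $|V:X(\Lambda)|=p^{\tau(a,b)}$. The subgroup $X(\Lambda)$ is defined by
$$vM(\alpha)\equiv0\bmod p^{a+b},\qquad vM(\beta)\equiv0\bmod p^b.\tag{2}$$

The number of lattices of type $(a,b)$ is $1$, $cp^{2a+2b}$ or $\gamma^{-1}cp^{2a+2b}$, according as none, one or both of $a,b$ are positive. The group $\mathrm{GL}_3(\mathbb Z_p)$ permutes them transitively. It preserves the measure on $\mathrm{Fl}(\mathbb Z_p)$, which has total mass $c/\gamma$. Put $\gamma_0=\gamma$, and $\gamma_a=1$ for $a>0$. Since $1-\gamma c=-1/(p(p+1))$, we obtain
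$$A_p=-\frac1{p(p+1)}+\int_{\mathrm{Fl}(\mathbb Z_p)}\ \sum_{a,b\ge0}\gamma_a\gamma_b\,x^ay^bt^{\tau(a,b)}.\tag{3}$$

### 2.2. Denef's formula

For a bounded monomial in ideals defined over $\mathbb Q_p$, and a resolution with good reduction,
$$\int_{\mathcal X(\mathbb Z_p)}\Omega=D[\Omega].\tag{4}$$
This is Denef's formula [De], in its version for ideals [VZ; V4, §2]. Good reduction holds for almost all $p$.

To see this form of it, take a point of $\mathcal Y(\mathbb F_p)$ lying on exactly those $E_j$ with $j\in I$. On its residue disc the ideals and the Jacobian are monomials in local coordinates. The disc therefore contributes $p^{-\dim\mathcal X}\prod_{j\in I}(p-1)\Omega_j/(p^{\nu_j}-\Omega_j)$. Write each factor as $1+(p\Omega_j-p^{\nu_j})/(p^{\nu_j}-\Omega_j)$ and expand.

Every monomial we integrate will be a product of non-negative powers of $x,y,t,w_\ell$, and so is bounded.

### 2.3. Piecewise geometric series

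**Lemma 1.** *Let $0=n_0\le n_1\le\dots\le n_N$ be integers and $n_{N+1}=\infty$. Suppose $f(a)=\theta_jf(a-1)$ for $n_j<a\le n_{j+1}$, where all $\theta_j\ne1$ and $|\theta_N|<1$. Then*
$$\sum_{a\ge1}f(a)=g(\theta_0)f(0)+\sum_{j=1}^N\bigl(g(\theta_j)-g(\theta_{j-1})\bigr)f(n_j).$$

*Proof.* The $j$th interval contributes $g(\theta_j)(f(n_j)-f(n_{j+1}))$, with $f(\infty)=0$. ∎

## 3. Proof of Theorem A

Fix a flag over a discrete valuation ring, and put $\delta_{i,k}=H(i,k)-H(i-1,k)$.

**Lemma 2.** *For $1\le k\le r_2$,*
$$0\le\delta_{1,k}\le\delta_{1,k-1}\le\delta_{2,k}\le\delta_{2,k-1}\le\dots\le\delta_{r_1,k}\le\delta_{r_1,k-1}.$$

*Proof.* The function $H$ is non-decreasing in each argument. It remains to prove
$$H(i,k)+H(i-1,k-1)\le H(i-1,k)+H(i,k-1)\quad(1\le i\le r_1),\tag{5}$$
$$H(i,k)+H(i,k-1)\le H(i+1,k)+H(i-1,k-1)\quad(1\le i<r_1).\tag{6}$$

By Laplace expansion, $H(i,k)$ is attained by a minor of size $\max(i,k)$. So for $k\le i$ we have $H(i,k)=H(i,i)$, the sum of the $i$ smallest elementary divisor exponents of $M(\alpha)$. For $i\ge k$, inequality (5) follows from monotonicity, and (6) from the convexity of $i\mapsto H(i,i)$.

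Now let $i<k$. Form a family of labelled vectors in three colours. Colour 1 consists of the columns of $M(\alpha)$. Colour 2 consists of the columns of $(M(\alpha)\mid M(\beta))$. Colour 3 is the standard basis. Let $f(n_1,n_2,n_3)$ be the least valuation of a determinant of $d$ vectors, of which $n_j$ have colour $j$. Then $f(i',k'-i',d-k')=H(i',k')$ whenever $i'\le k'$. We claim that
$$f(\mathbf n+\mathbf e_1+\mathbf e_2)+f(\mathbf n+\mathbf e_1+\mathbf e_3)\le f(\mathbf n+2\mathbf e_1)+f(\mathbf n+\mathbf e_2+\mathbf e_3),$$
and likewise with the colours permuted.

We may assume the right side is finite. Choose sets $B,B'$ attaining its two terms, with $|B\cap B'|$ maximal. Choose $v\in B\setminus B'$ of colour 1. The Plücker relation
$$\det B\,\det B'=\sum_{v'\in B'\setminus B}\pm\det(B-v+v')\det(B'-v'+v)$$
has a term whose valuation is at most that of the left side. If its $v'$ had colour 1, both new sets would again be optimal. The pair $B-v+v'$, $B'$ would then have a larger intersection, which is impossible. So $v'$ has colour 2 or 3, and the claim follows.

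Take $\mathbf n=(i-1,k-i-1,d-k)$. The claim gives (6). With colours 1 and 2 exchanged it gives (5). ∎

### 3.1. The sum over $b$

Fix a flag over $\mathbb Z_p$ and $a\ge0$. Let $n_1\le\dots\le n_{r_2}$ be the elementary divisor exponents, possibly negative, of $N_a=(p^{-a}M(\alpha)\mid M(\beta))$. By (2), $\tau(a,b)=\sum_j(b-n_j)^+$.

Let $m_k(a)$ be the least valuation of a minor of $N_a$ of size at least $k$. Computing it in two ways gives
$$m_k(a)=\min_i\bigl(H(i,k)-ia\bigr)=\sum_j\min(n_j,0)+\sum_{j\le k}n_j^+.$$
Put $b_0(a)=0$ and $b_k(a)=m_k(a)-m_{k-1}(a)=n_k^+$. These numbers are non-decreasing in $k$. For $b\ge0$ we have
$$\tau(a,b)=-m_0(a)+\sum_{k\ge1}(b-b_k(a))^+,\qquad\text{so}\qquad\tau(a,b_k(a))=kb_k(a)-m_k(a).$$
Write $F(a,b)=x^ay^bt^{\tau(a,b)}$. Lemma 1 gives
$$\sum_{b\ge0}\gamma_bF(a,b)=\sum_{k=0}^{r_2}(Y_k-Y_{k-1})\,f_k(a),\qquad f_k(a)=F(a,b_k(a)).\tag{7}$$

### 3.2. The sum over $a$

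Put $\delta_{0,k}=0$ and $\delta_{r_1+1,k}=\infty$. By Lemma 2, $H(\cdot,k)$ is convex. Hence $m_k(a)=H(i,k)-ia$ for $\delta_{i,k}\le a\le\delta_{i+1,k}$.

Let $k\ge1$. By Lemma 2, the step from $a-1$ to $a$ is of one of two kinds.

- If $\delta_{i,k}<a\le\delta_{i,k-1}$, then $m_k$ falls by $i$ and $m_{k-1}$ falls by $i-1$. So $f_k$ is multiplied by $xy^{-1}t^{i-k}=t^{i-k}/u$.
- If $\delta_{i,k-1}<a\le\delta_{i+1,k}$, both fall by $i$. So $f_k$ is multiplied by $xt^i$.

The same formula for $m_k$ shows that $f_k(\delta_{i,k})=F'_{ik}$ and $f_k(\delta_{i,k-1})=F''_{ik}$. Lemma 1 now gives
$$\sum_{a\ge0}\gamma_af_k(a)=\sum_{i=0}^{r_1}\bigl((U_{i-k}-X_{i-1})F'_{ik}+(X_i-U_{i-k})F''_{ik}\bigr).\tag{8}$$
Here the term $i=0$ equals $X_0f_k(0)$, because $F'_{0k}=F''_{0k}=f_k(0)$.

For $k=0$, the ratio is $xt^i$ on $(\delta_{i,0},\delta_{i+1,0}]$, and $F'_{i0}=F''_{i0}=f_0(\delta_{i,0})$. So (8) holds in this case too. Substituting (7) and (8) into (3) and applying (4) proves the formula.

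### 3.3. Only curves occur

Conjugate components have the same numerical data. So the formula involves only the point counts of $\mathcal Y$, of the $\mathbb Q$-irreducible components of the total transform, and of varieties of dimension at most one.

The centres of the blow-ups have dimension at most one. Blowing up a centre $C$ of codimension $n$ adds $|C(\mathbb F_p)|(p+\dots+p^{n-1})$ points. This deals with $\mathcal Y$. It also shows that each exceptional divisor is birational to the product of a curve and $\mathbb P^1$.

Independent columns extend to a basis of the column space. Therefore $J_{i,k}$ vanishes at a flag exactly when
$$\operatorname{rk}M(\alpha)<i\quad\text{or}\quad\operatorname{rk}(M(\alpha)\mid M(\beta))<k.$$
The first condition depends only on the point, and the second only on the line. So every surface in the zero locus is the preimage of a curve under one of the two $\mathbb P^1$-bundles $\mathrm{Fl}\to\mathbb P^2$ and $\mathrm{Fl}\to(\mathbb P^2)^\vee$. It too is birational to the product of a curve and $\mathbb P^1$.

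Birational surfaces are isomorphic outside subsets of dimension at most one. This completes the proof. ∎

## 4. Proof of Theorem B

For a matrix $N$ over $\mathbb Z_p$, let $\rho_a(N)$ be the length of its row span modulo $p^a$. The finite elementary divisor exponents of the alternating matrix $M(\alpha)$ are $e_1,e_1,\dots,e_r,e_r$. Thus $\rho_a(M(\alpha))=2\sum_k(a-e_k)^+$.

### 4.1. Special lines

Work first over a field. Let $z=0$ be special, with $z^2\nmid\operatorname{Pf}M$, so that $d=2r$. Write $K=K_\ell$ and $\kappa=\kappa_\ell$. For $0\ne v_1\in K$, write $[v_1,v]=\varphi_{v_1}(v)z$. Then $\varphi=\varphi_{v_1}$ is non-zero, since the bracket has no radical.

Extend $v_1$ to a basis with $\varphi(v_2)=1$ and $v_3,\dots,v_d\in\ker\varphi$. In this basis
$$M=\begin{pmatrix}0&z&0\\-z&0&\mathbf c\\0&-\mathbf c^T&M_\ell\end{pmatrix},\qquad\operatorname{Pf}M=z\operatorname{Pf}M_\ell.\tag{9}$$
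Since $z\nmid\operatorname{Pf}M_\ell$, the matrix $M_\ell$ is invertible at the generic point of $\ell$. Hence
$$v\in\ker\varphi\ \text{ and }\ [v,\ker\varphi]\subseteq\langle z\rangle\quad\Longrightarrow\quad v\in\langle v_1\rangle.\tag{10}$$

In particular $K\cap\ker\varphi=\langle v_1\rangle$, so $\kappa\le2$. If $\kappa=2$, choose $v_2\in K$. Adding multiples of $v_1$ to $v_3,\dots,v_d$ then makes $\mathbf c=0$. So $M_\ell$ is the bracket on the centraliser of $K$, and is independent of $v_1$.

The special lines form a closed subscheme of the dual plane over $\mathbb Z$, with finite generic fibre. After inverting finitely many primes, the reduced subscheme is finite étale and $\kappa$ is locally constant on it. Thus, for almost all $p$:

- each special line over $\mathbb F_p$ lifts to a unique special line over $\mathbb Z_p$;
- its $K$ is a direct summand that reduces onto the corresponding space modulo $p$;
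- $z^2\nmid\operatorname{Pf}M$ modulo $p$, and the normal forms above hold over $\mathbb Z_p$, with $z$ primitive.

### 4.2. Elementary divisors

Put $n=\operatorname{val}\alpha(z)$. For $0\le j\le n$, let $M^{(j)}$ be $M(\alpha)$ with its first $\kappa$ rows divided by $p^j$.

**Lemma 3.** *The inequalities (1) hold, $0\le\eta_\ell(a)\le\eta_\ell(0)=n$, and*
$$\rho_a(M^{(j)})=\rho_a(M(\alpha))+\kappa\,(j-\eta_\ell(a))^+.$$

*Proof.* We use the following standard fact over a discrete valuation ring [M, II.4]. Suppose a finite-length module has exponents $\lambda_1\le\dots\le\lambda_d$, and its quotient by a cyclic submodule has exponents $\mu_1\le\dots\le\mu_d$. Then $\mu_1\le\lambda_1\le\mu_2\le\dots\le\mu_d\le\lambda_d$.

Divide the first row of $M(\alpha)$ by $\alpha(z)$ to obtain $M'$, with exponents $\mu_i$. Comparing $M'$ with $M(\alpha)$ gives $\mu_{2k}=e_k$. Now divide the first column of $M'$ by $\alpha(z)$. By (9), the result is equivalent to $I_2\oplus M_\ell(\alpha)$, so it has exponents $\varepsilon_1,\varepsilon_1,\dots,\varepsilon_r,\varepsilon_r$. Comparing it with $M'$ gives $\mu_{2k-1}=\varepsilon_k$. This proves (1), over any discrete valuation ring. By (9), $\sum_k(e_k-\varepsilon_k)=n$, and the assertions on $\eta_\ell$ follow.

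Suppose $\kappa=1$. Modulo $p^a$ and the rows of $M(\alpha)$, the vector $\varphi$ has order $p^\delta$, where
$$\delta=\rho_a(M')-\rho_a(M(\alpha))=\sum_k\bigl((a-\varepsilon_k)^+-(a-e_k)^+\bigr)=n-\eta_\ell(a).$$
Passing to $M^{(j)}$ adjoins the row $p^{n-j}\varphi$. This raises the length by $(\delta-n+j)^+=(j-\eta_\ell(a))^+$.

Suppose $\kappa=2$. Then $\mathbf c=0$, so the multiset of the $e_k$ arises from that of the $\varepsilon_k$ by replacing one $0$ by $n$. Hence $\eta_\ell(a)=(n-a)^+$. The length rises by $2(a-n+j)^+-2(a-n)^+=2(j-(n-a)^+)^+$. ∎

For a flag, put $\sigma_\ell=\min(\operatorname{val}\alpha(z),\operatorname{val}\beta(z))$. This is the order to which the line of the flag is congruent to $\ell$. It is positive for at most one special $\ell$.

**Lemma 4.** *With the sum taken over the special lines defined over $\mathbb Q_p$,*
$$\tau(a,b)=db+\rho_a(M(\alpha))-\sum_\ell\kappa_\ell\min\bigl(b,\sigma_\ell,\eta_\ell(a)\bigr).$$

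*Proof.* If all $\sigma_\ell$ vanish, then $(M(\alpha)\mid M(\beta))$ has rank $d$ modulo $p$. So (2) says that $v=p^b\tilde v$ with $\tilde vM(\alpha)\equiv0\bmod p^a$, as required.

Suppose $\sigma=\sigma_\ell>0$, and write $V=K\oplus V'$. Choose a basis $\alpha',\beta'$ of the line of the flag with $\alpha'(z)=p^\sigma$ and $\beta'(z)=0$. Divide the rows of $(M(\alpha')\mid M(\beta'))$ belonging to $K$ by $p^\sigma$. We claim that the result has rank $d$ modulo $p$.

A dependence modulo $p$ consists of $v_1\in K$ and $v\in V'$ with
$$\varphi_{v_1}+vM(\alpha')=0,\qquad vM(\beta')=0.$$
If $v_1=0$, then $v\in K$, so $v=0$. If $v_1\ne0$, then $v\ne0$. Evaluating the first equation at $v$ gives $\varphi_{v_1}(v)=0$. Both $\alpha'$ and $\beta'$ vanish on $[v,\ker\varphi_{v_1}]$, which therefore lies in $\langle z\rangle$. This contradicts (10) and proves the claim.

Put $j=\min(b,\sigma)$. By the claim, the solutions of $vM(\alpha)\equiv vM(\beta)\equiv0\bmod p^b$ form the subgroup $p^{b-j}K\oplus p^bV'$. It has index $p^{db-\kappa j}$. On it, the remaining congruence in (2) is given by $M^{(j)}$ modulo $p^a$. Hence $\tau=db-\kappa j+\rho_a(M^{(j)})$, and Lemma 3 finishes the proof. ∎

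### 4.3. Summation

The ratio $\Omega(a)/\Omega(a-1)$ is $x_k$ between $e_k$ and $e_{k+1}$. For $\Omega_\ell$ the ratio is $x_{k-1}/w_\ell$ on $(\varepsilon_k,e_k]$ and $x_k$ on $(e_k,\varepsilon_{k+1}]$. Here $e_0=0$ and $e_{r+1}=\varepsilon_{r+1}=\infty$. Lemma 1 and (4) give
$$\Phi=\int_{\mathbb P^2(\mathbb Z_p)}\sum_{a\ge1}\Omega(a),\qquad\Phi_\ell=\int_{\mathbb P^2(\mathbb Z_p)}\sum_{a\ge1}\Omega_\ell(a).\tag{11}$$

By Lemma 4 and telescoping,
$$x^ay^bt^{\tau(a,b)}=\Theta^b\,\Omega(a)\Bigl(1+\sum_\ell(1-t^{\kappa_\ell})\sum_{j=1}^{\min(b,\sigma_\ell,\eta_\ell(a))}t^{-\kappa_\ell j}\Bigr).$$
Insert this into (3). The lines through a given point have total mass $\gamma^{-1}$. So the term $1$, together with the constant in (3), contributes
$$1-\gamma c+\gamma^{-1}(\gamma+g(\Theta))(\gamma c+\Phi)=1+c\,g(\Theta)+\frac{1+\Theta/p}{1-\Theta}\Phi.$$

Now fix $\ell$, $\alpha$, and $j$ with $1\le j\le\eta_\ell(a)$. Then $\alpha$ lies on $\ell$ modulo $p^j$. The lines through $\alpha$ with $\sigma_\ell\ge j$ therefore have mass $p^{-j}$. Also $\sum_{b\ge j}\Theta^b=\Theta^j/(1-\Theta)$. Thus $\ell$ contributes
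$$\frac{1-t^{\kappa_\ell}}{1-\Theta}\int\sum_{a\ge0}\gamma_a\Omega(a)\sum_{j=1}^{\eta_\ell(a)}w_\ell^j=\frac{(1-t^{\kappa_\ell})g(w_\ell)}{1-\Theta}\Bigl(\gamma\int(1-w_\ell^{\,n})+\Phi-\Phi_\ell\Bigr).$$
The set $\{n\ge j\}$ has mass $\gamma^{-1}p^{-j}$ for $j\ge1$. Hence
$$\gamma\int(1-w_\ell^{\,n})=\sum_{j\ge1}p^{-j}w_\ell^{j-1}(1-w_\ell)=\frac{1-w_\ell}{p-w_\ell}.$$
This proves Theorem B. ∎

## 5. Proof of Theorem C

**Lemma 5.** *Let $C$ be a smooth projective curve over $\mathbb Q$, possibly disconnected, with a geometric component of positive genus. Let $a(p)$ be the trace of Frobenius on $H^1(C_{\overline{\mathbb Q}},\mathbb Q_l)$. Then $a(p)$ is not given, for almost all $p$, by finitely many rational functions of $p$.*

*Proof.* Suppose it is. By Weil, $a(p)=O(\sqrt p)$, so any of the functions that is used infinitely often is bounded at infinity. The integers $a(p)$ therefore take finitely many values. By Chebotarev's theorem and continuity, the trace takes finitely many values on the whole Galois group. So it equals $\dim H^1$ on an open subgroup. Hence, for a good prime $p$, some positive power of Frobenius has all eigenvalues $1$. This contradicts Weil's theorem that the eigenvalues of Frobenius have absolute value $\sqrt p$. ∎

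In Theorem B, each $E_j$ is either an exceptional rational curve or the normalisation of a component of $\{\operatorname{rk}M<2r\}$. The counts $|E_I(\mathbb F_p)|$ with $|I|\ge2$ are bounded. Also $|\mathcal Y(\mathbb F_p)|=p^2+n_pp+1$ with $n_p$ a bounded integer.

If a component $E$ is defined over $\mathbb Q_p$, write $|E(\mathbb F_p)|=p+1-a_E(p)$. Otherwise $E$ has no $\mathbb F_p$-points, and we put $a_E(p)=0$. Let $A_p^0$ be the expression in Theorem B with every $a_E(p)$ replaced by $0$. It is given by finitely many rational functions in $p,t$.

If all components are rational, then $A_p=A_p^0$. Each of the finitely many excluded factors is rational in $t$ by [GSS]. This proves one direction.

Conversely, let $E$ have positive genus, and let $e_{E,k}$ be the value of $e_k$ along $E$. Then $\nu_E=1$. The coefficient of $|E(\mathbb F_p)|$ in $D[\Omega]$ is therefore $p^{-1}\int_{p\mathbb Z_p}(\Omega_E^{\operatorname{val}\xi}-1)\,d\xi$. By Lemma 1, its coefficient in $\Phi$ is
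$$B_E=p^{-1}\int_{p\mathbb Z_p}\sum_{a\ge1}x^a\Bigl(t^{2\sum_k(a-e_{E,k}\operatorname{val}\xi)^+}-t^{2ra}\Bigr)d\xi.$$
Since $E$ does not map into a line, $\varepsilon_k=e_k$ along $E$. So its coefficient in each $\Phi_\ell$ is also $B_E$, and
$$A_p=A_p^0-\frac{1+\Theta/p}{1-\Theta}\sum_Ea_E(p)B_E.$$

Let $\rho_E=2\,\#\{k:e_{E,k}=0\}<2r$. The term $a=1$ gives $B_E=p^ht^{\rho_E+1}+O(t^{\rho_E+2})$. Let $\rho$ be the least $\rho_E$ among the components of positive genus. The coefficient of $t^{\rho+1}$ in $A_p^0-A_p$ is
$$p^h\sum_{\rho_E=\rho}a_E(p).$$
This sum is the Frobenius trace of a non-empty Galois-stable disjoint union of curves of positive genus. By Lemma 5, $A_p$ is not finitely uniform. ∎

## 6. Proof of Theorem D

Let $z_0,z_1,z_2$ be a basis of $Z$. Let $S=S(z_1,z_2)$ be the $m\times(m+1)$ matrix with $(Sv)_i=z_1v_{i+1}-z_2v_i$. For $\lambda\ne0$ over any field, $S(\lambda)$ is surjective. Its kernel is spanned by
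$$\lambda^{(m)}=(\lambda_1^m,\lambda_1^{m-1}\lambda_2,\dots,\lambda_2^m)^T.$$

Choose a symmetric integer matrix $\Gamma$ of size $m+1$, with $\det\Gamma\ne0$, such that
$$C:\ (\lambda^{(m)})^T\,\Gamma\,\mu^{(m)}=0$$
is smooth in $\mathbb P^1\times\mathbb P^1$. This is possible by Bertini's theorem, since the symmetric forms of bidegree $(m,m)$ have no base points. The curve has genus $(m-1)^2$. For $m=2$ one may take the affine equation $1+\lambda^2+\lambda\mu+\mu^2+2\lambda^2\mu^2=0$. It has $\det\Gamma=1$, and its discriminant $-(8\mu^4+11\mu^2+4)$ has four distinct roots.

Let $G$ have $d=6m+2$ generators, further central generators $z_0,z_1,z_2$, and commutator matrix
$$M=\begin{pmatrix}0&R\\-R&0\end{pmatrix},\qquad R=\begin{pmatrix}0&0&z_0I_m\\0&z_0\Gamma&S^T\\z_0I_m&S&0\end{pmatrix}.$$
Then $h=d$ and $\operatorname{Pf}M=\pm\det\Gamma\cdot z_0^{3m+1}$. The matrix $R$ has rank $2m$ at every point of $z_0=0$. This proves assertion 1.

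Let $p\nmid\det\Gamma$. We have $\tau=2\tau_R$, where $\tau_R$ is defined by (2) with $R$ in place of $M$. A lattice of type $(a,b)$ contributes $p^{d(a+2b)}t^{a+2b+2\tau_R}$ to $A_p$. We determine when the exponent of $t$ is $14m+7$. This requires $a$ to be odd.

**Only type $(1,2)$ contributes.** Since $R(\alpha)$ has rank at least $2m$ modulo $p$,
$$2m(a+b)\le\tau_R\le(3m+1)(a+b).$$
If $a+b\ge4$, the exponent is at least $16m+5>14m+7$. If $a+b\le2$, it is at most $12m+7$. This leaves types $(3,0)$ and $(1,2)$.

Type $(3,0)$ would require $\tau_R=7m+2$. Let $n=\operatorname{val}\alpha(z_0)$, which we may take to be finite. If $n=0$, then $\tau_R=9m+3$. Suppose $n>0$. The matrix $\alpha(z_0)^3R(\alpha)^{-1}$ is integral, so the exponents $n_i$ of $R(\alpha)$ are at most $3n$. Their sum is $(3m+1)n$. Hence $\sum\min(3,n_i)\ge\sum n_i/n=3m+1$, and $\tau_R\le6m+2$. So type $(3,0)$ does not contribute.

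**Type $(1,2)$.** Here we need $\tau_R=7m+1$. If the line of the flag is not $z_0=0$ modulo $p$, the congruences force $v\equiv0\bmod p^2$. Then $\tau_R\ge2(3m+1)+2m$, which is too large.

So the line is $z_0=pL_\mu(z_1,z_2)$, where $L_\mu=\mu_1z_2-\mu_2z_1$, and $\alpha=(pL_\mu(\lambda),\lambda_1,\lambda_2)$ with $\lambda$ primitive. As $R$ is symmetric, we may use column vectors. For $v=(v_1,v_2,v_3)$, in blocks of sizes $m,m+1,m$,
$$Rv=\bigl(z_0v_3,\ \ z_0\Gamma v_2+S^Tv_3,\ \ z_0v_1+Sv_2\bigr).$$

Let $V_0$ consist of those $v$ with $Rv\equiv0\bmod p^2$ along the whole line. Comparing coefficients of $z_1$ and $z_2$ in the third component gives $v_2=p\tilde v_2$ and
$$\tilde v_{2,i}\equiv\mu_1v_{1,i},\qquad\tilde v_{2,i+1}\equiv\mu_2v_{1,i}\pmod p.$$
The second component then says that $v_3=p^2\tilde v_3$, and the first imposes nothing more. There are two cases.

- If $\mu\equiv0$, then $\tilde v_2\equiv0$ and $v_1$ is arbitrary. So $V_0$ has index $p^{4m+2}$.
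- If $\mu\not\equiv0$, then $(v_1,\tilde v_2)$ is a multiple of $(\mu^{(m-1)},\mu^{(m)})$ modulo $p$. So $V_0$ has index $p^{5m+1}$.

To obtain $\tau_R$, add to this exponent the dimension of the image of $V_0$ under $v\mapsto p^{-2}R(\alpha)v\bmod p$. The first component of this map is zero. The third can be chosen freely, without changing the others, by altering $v_2$ by multiples of $p^2$. The second is
$$L_\mu(\lambda)\,\Gamma\tilde v_2+S(\lambda)^T\tilde v_3.$$
The image of $S(\lambda)^T$ is the hyperplane orthogonal to $\lambda^{(m)}$. So the dimension is $2m+1$ if $L_\mu(\lambda)\,(\lambda^{(m)})^T\Gamma\mu^{(m)}\not\equiv0$, and $2m$ otherwise.

For $\mu\equiv0$ we get $\tau_R=6m+2\ne7m+1$. Consequently $\tau_R=7m+1$ exactly when $\mu\not\equiv0$ and $([\lambda],[\mu])$ lies on $\Delta\cup C$ modulo $p$.

There are $(p-1)|(\Delta\cup C)(\mathbb F_p)|$ such pairs $([\lambda],\mu)\in\mathbb P^1(\mathbb F_p)\times\mathbb F_p^2$. Each specifies a line modulo $p^2$ and a point on it modulo $p$, which is a set of flags of mass $p^{-5}$. By §2.1, it corresponds to $p^6\cdot p^{-5}=p$ lattices. Each lattice has weight $p^{5d}$, which proves assertion 2.

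Finally, $|(\Delta\cap C)(\mathbb F_p)|$ is bounded. So Lemma 5, applied to $C$, shows that the zeta function is not finitely uniform. ∎

## 7. Examples

**Nodes.** Let $\operatorname{Pf}M$ be non-zero and square-free, and put $T=x_{r-1}$. By (11), $\Phi$ equals $c\,g(x_r)$ plus one term for each $\mathbb F_p$-point of the curve. A smooth point contributes
$$B=\frac{p^{-2}T(1-t^2)}{(1-t^2T)(1-T/p)}.$$
A split node contributes $2B+B_2$ if $M$ has corank two there, and $2B+B_4$ if it has corank four, where
$$B_2=-B\,\frac{1-T}{1-T/p},\qquad B_4=B\,\frac{t^{-2}(1-t^2)(1+T/p)}{1-T/(pt)^2}.$$
For $h=d$, multiplying $B,B_2,B_4$ by $(1+\Theta/p)/(1-\Theta)$ gives the functions $W_2,-W_4,W_3$ of [V3]. This recovers its main theorem, with two corrections to the arXiv statement. There the two node terms are interchanged and the minus sign is missing. The sign is forced, because a split node is one point of the curve but two points of its normalisation.

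**Arbitrary singularities of corank two.** Suppose $\operatorname{Pf}M\ne0$ and $M$ has corank at most two everywhere. Then $e_1=\dots=e_{r-1}=0$, so
$$\Phi=c\,g(T)+\bigl(g(t^2T)-g(T)\bigr)\int_{\mathbb P^2(\mathbb Z_p)}T^{\operatorname{val}\operatorname{Pf}M}.$$
The integral is Igusa's zeta function of the Pfaffian curve.

**Special lines through a singular point.** Take $[v_1,v_2]=z_0$, $[v_2,v_3]=z_1$ and $[v_3,v_4]=z_2$. Then $\operatorname{Pf}M=z_0z_2$. Both lines are special, with $\kappa=1$ and $w=p^9t^5$, and no blow-up is needed. Put $\psi(\omega)=(p-1)\omega/(p-\omega)$ and
$$D(\omega,\omega')=p^{-2}\bigl(p^2-p+p\psi(\omega)+p\psi(\omega')+\psi(\omega)\psi(\omega')\bigr).$$
With $x_1=p^6t^3$ and $x_2=p^6t^5$, the inputs to Theorem B are
$$\Phi=c\,g(x_1)+\bigl(g(x_2)-g(x_1)\bigr)D(x_1,x_1),$$
$$\Phi_\ell=g(x_1)D(w,1)+\bigl(g(x_1/w)-g(x_1)\bigr)D(w,x_1)+\bigl(g(x_2)-g(x_1/w)\bigr)D(x_1,x_1).$$

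## References

- [AW] G. Appleby, T. Whitehead, *Hives determined by pairs in the affine Grassmannian over discrete valuation rings*, arXiv:1810.01748.
- [CSV] A. Carnevale, M. Schein, C. Voll, *Generalized Igusa functions and ideal growth in nilpotent Lie rings*, Algebra Number Theory 18 (2024).
- [De] J. Denef, *On the degree of Igusa's local zeta function*, Amer. J. Math. 109 (1987).
- [DW] A. Dress, W. Wenzel, *Valuated matroids*, Adv. Math. 93 (1992).
- [dS] M. du Sautoy, *A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups*, Israel J. Math. 126 (2001).
- [dSG] M. du Sautoy, F. Grunewald, *Analytic properties of zeta functions and subgroup growth*, Ann. of Math. 152 (2000).
- [dSW] M. du Sautoy, L. Woodward, *Zeta functions of groups and rings*, Lecture Notes in Math. 1925, Springer, 2008.
- [GSS] F. Grunewald, D. Segal, G. Smith, *Subgroups of finite index in nilpotent groups*, Invent. Math. 93 (1988).
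- [K] J. Kamnitzer, *Hives and the fibres of the convolution morphism*, Selecta Math. 13 (2007).
- [KT] A. Knutson, T. Tao, *The honeycomb model of $\mathrm{GL}_n(\mathbb C)$ tensor products I*, J. Amer. Math. Soc. 12 (1999).
- [L] S. Lee, *Normal zeta functions of small $\mathfrak T_2$-groups and their behaviour on residue classes*, arXiv:2010.11360.
- [M] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford, 1995.
- [P] P. Paajanen, *Geometric structure of class two nilpotent groups and subgroup growth*, arXiv:0802.1796.
- [Sp] D. Speyer, *Horn's problem, Vinnikov curves, and the hive cone*, Duke Math. J. 127 (2005).
- [VZ] W. Veys, W. Zúñiga-Galindo, *Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra*, Trans. Amer. Math. Soc. 360 (2008).
- [V1] C. Voll, *Zeta functions of groups and enumeration in Bruhat–Tits buildings*, Amer. J. Math. 126 (2004).
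- [V2] C. Voll, *Functional equations for local normal zeta functions of nilpotent groups*, Geom. Funct. Anal. 15 (2005).
- [V3] C. Voll, *Zeta functions of nilpotent groups – singular Pfaffians*, arXiv:math/0309471.
- [V4] C. Voll, *Functional equations for zeta functions of groups and rings*, Ann. of Math. 172 (2010).
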